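# The Deficiency of Optimal Multistage Sampling in Boundary-Crossing and Testing Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion with unknown drift is sampled in at most $K$ stages, each sized using the data already seen. We show that the best sampler misses the crossing time of a pair of boundaries by
$$\exp\{-(K/8)^{1/2}-\kappa(K/8)^{1/6}+O(\log K)\}$$
on average, where $\kappa=3.647\ldots$ comes from the first zero of the Airy function. The same formula gives the loss of the best $K$-stage test relative to the best fully sequential test, both in Bayes risk for composite hypotheses and in expected sample size at fixed error probabilities. With prescribed stage sizes the loss is of order $1/K$. In several dimensions the constant $1/8$ becomes half the Hardy constant of the continuation region.

**Keywords:** Adaptive design; Airy function; Brownian motion; Group sequential; Multistage.
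**Subject Classifications:** 62L10; 60G40.

## 1. INTRODUCTION AND SUMMARY

The efficient tests of sequential analysis watch the data continuously and stop when a boundary is crossed. Experiments seldom permit this. A clinical trial, for instance, can be analyzed only a limited number $K$ of times, although each analysis may be used to schedule the next.

In this paper we determine, up to a power of $K$, what this restriction costs in the Brownian model. Let $-\gamma=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$, and put
$$\varepsilon_K=\exp\{-(K/8)^{1/2}-\kappa(K/8)^{1/6}\},\qquad \kappa=3^{5/3}\gamma/4. \tag{1.1}$$
Write $A_K\doteq\varepsilon_K$ if $K^{-C}\varepsilon_K\le A_K\le K^{C}\varepsilon_K$ for some $C$ and all large $K$. We prove that each of the following is $\doteq\varepsilon_K$:

* the least expected distance from the end of sampling to the crossing time of given boundaries (Theorem 2.3);
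* the excess Bayes risk of the best $K$-stage test of one-sided composite hypotheses, for a general prior and monotone loss, with a maximum sample size (Theorem 3.1);
* the excess expected sample size of the best $K$-stage test with fixed error probabilities, in Wald's problem and the modified Kiefer–Weiss problem (Theorem 3.2).

Neither term of the exponent depends on the boundaries, drift, prior, loss or error probabilities. If the analysis times are prescribed, all three losses are of order $1/K$. Thus $K$ adaptive stages are worth about $e^{\sqrt{K/8}}$ prescribed ones.

The existing asymptotic theory of variable stage sizes concerns distant boundaries or vanishing error probabilities. In that limit Lorden (1983) showed that three stages give first-order efficiency. Bartroff (2006) found first-order optimal samplers for a known drift and a cost per stage, and Bartroff (2004, 2007) applied such samplers to simple and separated composite hypotheses. See also Xing and Fellouris (2022).

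Less is known at fixed error probabilities. Schmitz (1993) established the existence and structure of optimal procedures. Jennison and Turnbull (2006) computed them for small $K$ and found only a slight advantage over prescribed group sizes. The effect of a fixed grid on optimal stopping was analyzed by Chernoff (1965) and Dupuis and Wang (2005). In a related detection problem, Bayraktar and Kravitz (2015) proved that the value with $K$ adaptive observations converges to the continuous one. We know of no earlier determination of the adaptive rate.

Our sampler $\delta_K$ does not use the drift. At distance $x$ from the boundary, with $k$ stages left, it samples for time roughly $x^2\sqrt{2/k}$. Its loss is governed by rare paths that stay near the boundary without crossing it and so use up the stages. Steps that shrink near a boundary are familiar in the simulation of exit times (Muller 1956; Hoel and Ragunathan 2022). Our use of Airy-type sub- and supersolutions follows an idea used for counting recurrences by Elvey Price, Fang and Wallner (2021).

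## 2. MULTISTAGE SAMPLERS

Under $P_\theta$ let $X(t)$ be Brownian motion with drift $\theta$, unit variance and $X(0)=0$. We write $P,E$ when $\theta=0$, and $W$ for a standard Brownian motion. Let $\mathcal F_t$ be generated by the path up to time $t$ and an independent uniform variable used for randomization.

Fix a horizon $N\in(0,\infty]$. A *$K$-stage sampler* is a sequence of finite times $0=t_0\le t_1\le\dots\le t_K\le N$ in which $t_{k+1}$ is $\mathcal F_{t_k}$-measurable. Its total sampling time is $T=t_K$, and early stopping is represented by empty stages. As in Bartroff (2006), all the data of a stage are seen at its end. We call a sampler *nonadaptive* if $T$ takes at most $K$ values, as it does when the analysis times are prescribed.

Functions $a<b$ on $[0,N)$ are *admissible boundaries* if they are bounded and locally Lipschitz and, for some $M\ge0$,
$$b(s)-b(t)\le M(s-t),\qquad a(t)-a(s)\le M(s-t)\qquad(t\le s<N), \tag{2.1}$$
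where $M=0$ if $N=\infty$. Fix such boundaries, with $a(0)<0<b(0)$ and $|a|,|b|\le B$. Define
$$d(t,x)=\big(\min\{b(t)-x,\;x-a(t)\}\big)^+,\qquad \tau=\inf\{t<N:d(t,X(t))=0\}\wedge N.$$
The letters $c,C$ denote positive constants that may depend on the problem but not on $K$ or the sampler.

We record one elementary bound. Start $X$ at time $t$ from $x\in(a(t),b(t))$, and let $Y(s)=b(t)+M(s-t)-X(s)$. By (2.1), $Y$ is nonnegative and bounded until $\tau$. Itô's formula for $1-e^{-2(M+1)Y}$ gives
$$EY(\sigma)+E(\sigma-t)\le C\,(b(t)-x)\qquad\text{for stopping times } t\le\sigma\le\tau. \tag{2.2}$$
By symmetry, $E(\tau-t)\le C\,d(t,x)$.

The lemmas, and Theorems 2.6 and 2.7, are proved in the Appendix.

### 2.1 The Airy profile

The following calculation only motivates our definitions. Suppose that the loss still to come at distance $x=e^{-y}$ is $e^{-\lambda}x^{1/2}\psi(y)$. A stage of length $x^2/z^2$ overshoots by about $x^2e^{-z^2/2}$, which is tolerable when $z^2\approx2\lambda-3y$. It lowers the mean of $x^{1/2}\psi$ by the fraction $z^{-2}(1/8-\psi''/2\psi)$. Requiring this fraction to be constant in $y$ gives Airy's equation.

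Accordingly, for large $\lambda$ put
$$\omega=\Big(\frac3{8\lambda}\Big)^{1/3},\qquad \xi=\omega y-\gamma,\qquad \Delta(\lambda)=\frac{1+4\gamma\omega^2}{16\lambda}.$$
Both of our bounds rest on the identity
$$\frac18-\frac{\omega^2\xi}{2}=\Delta(\lambda)(2\lambda-3y)+\frac{3\gamma\omega^2y}{4\lambda}. \tag{2.3}$$
To count stages, let $\Psi_\pm(\lambda)=8\lambda^2-16\kappa\lambda^{4/3}\pm Q\lambda\log\lambda$, where $Q$ is a large constant. These functions are eventually increasing and convex, and direct expansion gives
$$\frac1{\Psi_\pm'(\lambda)}=\Delta(\lambda)\mp\Big(\frac{Q}{256}+o(1)\Big)\frac{\log\lambda}{\lambda^2},\qquad \exp\{-\Psi_\pm^{-1}(K+O(1))\}\doteq\varepsilon_K. \tag{2.4}$$

### 2.2 The sampler $\delta_K$

Fix a large integer $k_0$ and let $\lambda_k=\Psi_+^{-1}(k)$ for $k\ge k_0$. For $0<r\le B$ define
$$z_\lambda(r)^2=\max\{2\lambda+3\log r,\;\lambda\}+4\log\lambda,\qquad s_\lambda(r)=r^2/z_\lambda(r)^2,$$
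and let $s_\lambda(0)=0$.

Suppose that $X(t)=x$ and that $k$ stages remain. The sampler $\delta_K$ stops if $t\ge\tau$ or $k=k_0$. Otherwise, with $\rho(u)=\inf_{t\le s<t+u}d(s,x)$, the next stage length is the smallest positive solution of
$$u=s_{\lambda_k}(\rho(u)).$$
If there is no solution with $u<N-t$, the length is $N-t$. By continuity, $u\le s_{\lambda_k}(\rho(u))$ in both cases.

**Lemma 2.1.** *Let $\Gamma=512M^2$. There are a constant $C_1$ and, for all large $\lambda$, nondecreasing functions $h_\lambda$ on $\mathbb R$ with the following properties. They vanish on $(-\infty,0]$ and satisfy $c\sqrt x/\lambda\le h_\lambda(x)\le C$ on $(0,B]$. If $0<r\le B$, $u=s_\lambda(r)$ and $0\le\lambda-\lambda'\le\Delta(\lambda)-C_1\lambda^{-2}\log\lambda$, then*
$$e^{-\lambda'-\Gamma u}\,Eh_{\lambda'}(r+Mu+W(u))+2u\,e^{-z_\lambda(r)^2/2}\le e^{-\lambda}h_\lambda(r). \tag{2.5}$$

The next theorem shows that $\delta_K$ reproduces both the sample size and the power function of any test based on $\tau$.

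**Theorem 2.2.** *Let $D\in\{0,1\}$ be $\mathcal F_\tau$-measurable and let $T$ be the sampling time of $\delta_K$. There is a randomized decision $D'$, made at time $T$, such that for all large $K$ and all $\theta$,*
$$E_\theta|T-\tau|+|P_\theta(D'=1)-P_\theta(D=1)|\le e^{C|\theta|}K^C\varepsilon_K.$$

**Proof.** First let $\theta=0$. At an analysis at time $t$ with $k$ stages left, put
$$Z=e^{\Gamma(N-t)}e^{-\lambda_k}h_{\lambda_k}\big(d(t,X(t))\big)1\{t<\tau\}+(t-\tau)^+,$$
where the first factor is $1$ if $N=\infty$. Let $u$ be the next stage length and $r=\rho(u)\le d(t,X(t))$.

A crossing before $t+u$ requires $X$ to move by $r$. The expected overshoot in this stage is therefore at most $2s_{\lambda_k}(r)\exp\{-z_{\lambda_k}(r)^2/2\}$. If $t+u=N$, the first term of $Z$ becomes zero. Otherwise (2.1) gives $d(t+u,X(t))\le r+Mu$, so the new distance is stochastically at most $(r+Mu+W(u))^+$.

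For large $Q$ and $k_0$, (2.4) shows that Lemma 2.1 applies with $\lambda=\lambda_k$ and $\lambda'=\lambda_{k-1}$. Hence $Z$ is a supermartingale along the analyses. On $\{T<\tau\}$ the last value of $k$ is $k_0$, so
$$E(T-\tau)^++E\big[d(T,X(T))^{1/2};\,T<\tau\big]\le Ce^{-\lambda_K}\le K^C\varepsilon_K. \tag{2.6}$$
Both random variables in (2.6) are $\mathcal F_{T\wedge\tau}$-measurable, because the end of a stage is known at its start. On that $\sigma$-field $dP_\theta/dP\le e^{B|\theta|}$, so (2.6) holds under $P_\theta$ with this extra factor.

Similarly, (2.2) gives $E_\theta(\tau-T\mid\mathcal F_T)\le Ce^{2B|\theta|}d(T,X(T))$ on $\{T<\tau\}$. Since $d\le B$, the bound on $E_\theta|T-\tau|$ follows.

Take $D'=D$ if $T\ge\tau$. Otherwise take $D'=1$ with probability $P(D=1\mid\mathcal F_T)$. Given $\mathcal F_T$, the laws of the path on $[T,\tau]$ under $P$ and $P_\theta$ have Kullback–Leibler divergence $\theta^2E(\tau-T\mid\mathcal F_T)/2$. By Pinsker's inequality their total variation distance is at most $C|\theta|\,d(T,X(T))^{1/2}$. Now apply (2.6) under $P_\theta$. ∎

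### 2.3 Optimality of $\delta_K$

We prove the converse for a loss small enough to apply also to testing. Fix $t^*\in(0,N)$, let $M_1$ be a Lipschitz constant for $a,b$ on $[0,t^*]$, and define
$$S^*=\{(t,x):t\le t^*,\text{ and } 0<x-b(t)<1\text{ or }0<a(t)-x<1\},$$
$$\ell(T)=d(T,X(T))^2\,1\{T<\tau,\;T\le t^*\}+\int_0^T1_{S^*}(s,X(s))\,ds.$$

**Theorem 2.3.** *For large $K$, every $K$-stage sampler satisfies $E\ell(T)\ge K^{-C}\varepsilon_K$. For each $\theta$, the infimum over $K$-stage samplers satisfies*
$$\inf E_\theta|T-\tau|\doteq\varepsilon_K.$$

The proof uses two lemmas. The first says that long stages overshoot. The second limits what a short stage can accomplish.

**Lemma 2.4.** *Let $z$ be sufficiently large. Suppose a stage starts at a time $t<\tau$ with $t\le3t^*/4$, at distance $x$ from the boundary, and has length at least $x^2/z^2$. Then the conditional expected time spent in $S^*$ during the stage is at least $cx^2z^{-5}e^{-z^2/2}$.*

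**Lemma 2.5.** *There are a constant $C_2$ and, for all large $\lambda$, functions $0\le f_\lambda(y)\le e^{-y/2}$ with the following properties. They vanish outside $[-1,\sqrt\lambda]$ and are at least $1/\lambda$ on $[1,2]$. If $f_\lambda(y)>0$ and*
$$0\le v\le(2\lambda-3y-5\log\lambda)^{-1}, \tag{2.7}$$
*then there is $\lambda'=\lambda'(\lambda,y,v)$ with $0\le\lambda-\lambda'\le\Delta(\lambda)+C_2\lambda^{-2}\log\lambda$ such that, whenever $|\zeta|\le v/\lambda$,*
$$e^{-\lambda'}E\Big[f_{\lambda'}\big(y-\log(1+\zeta+W(v))\big);\ \max_{s\le v}|W(s)|\le\tfrac14\Big]\ge e^{-\lambda}f_\lambda(y).$$

**Proof of Theorem 2.3.** Write $d_k=d(t_k,X(t_k))$ and $y_k=-\log(Kd_k)$. We first bring the process near the boundary. Let $J$ be the first $k$ for which one of the following holds:
$$t_k\ge\tau\wedge(t^*/2),\qquad k=K,\qquad t_{k+1}-t_k>\frac{d_k^2}{64\log K},\qquad y_k\ge1.$$
In a stage starting at $t_k$ with $k<J$, the boundaries move by at most $d_k/4$. The probability that $X$ moves by more than $d_k/4$ is at most $2K^{-2}$. If there is no such move, then $t_J<\tau$ and no stage reduces the distance by more than half. Hence the event
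$$H=\{t_J<\tau\wedge(t^*/2),\ y_J\le2\}$$
has probability at least $P(\tau\le t^*/2)-2/K\ge c$.

It suffices to show that $E(\ell(T)\mid\mathcal F_{t_J})\ge K^{-C}\varepsilon_K$ on $H$. This is immediate if $J=K$. If the third condition holds, it follows from Lemma 2.4 with $z^2=64\log K$. In the remaining case $y_J\in[1,2]$.

In that case put $\Lambda_J=\Psi_-^{-1}(K+k_1)$, with $k_1$ a large constant. For $k\ge J$ let
$$Z_k=e^{-\Lambda_k}f_{\Lambda_k}(y_k)1\{t_k<\tau\},\qquad v_k=\frac{t_{k+1}-t_k}{d_k^2},\qquad\Lambda_{k+1}=\lambda'(\Lambda_k,y_k,v_k).$$
Continue until the first index $J'$ at which $Z_k=0$, or $k=K$, or $v_k$ violates (2.7).

By (2.4), if $Q$ is large then $\Psi_-(\Lambda_k)$ decreases by at most one per stage. Thus $\Lambda_k$ stays large, and $\Lambda_k=O(\sqrt K)$. For $J\le k<J'$ we have $d_k\le e/K$, so these stages have total length at most $e^2/K$ and $t_{J'}\le3t^*/4$.

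During such a stage the nearer boundary moves by at most $M_1v_kd_k^2\le d_kv_k/\Lambda_k$, and the other boundary is at distance at least $c$. If $X$ moves by at most $d_k/4$, there is no crossing. By Brownian scaling and Lemma 2.5, $Z_k$ stopped at $J'$ is a submartingale.

Suppose $Z_{J'}>0$, and write $y=y_{J'}$ and $\Lambda=\Lambda_{J'}$. If $J'=K$, then $\ell(T)\ge K^{-2}e^{-2y}\ge K^{-2}Z_{J'}$, because $y\le\sqrt\Lambda$. Otherwise Lemma 2.4, with $z^2=2\Lambda-3y-5\log\Lambda$, gives
$$E(\ell(T)\mid\mathcal F_{t_{J'}})\ge cK^{-2}e^{-\Lambda}e^{-y/2}\ge cK^{-2}Z_{J'}.$$
Optional stopping and (2.4) now give
$$E(\ell(T)\mid\mathcal F_{t_J})\ge cK^{-2}Z_J\ge cK^{-2}e^{-\Lambda_J}/\Lambda_J\ge K^{-C}\varepsilon_K.$$
This proves the first assertion.

The integral in $\ell(T)$ is at most $(T-\tau)^+$. On $\{T<\tau,\,T\le t^*\}$, the local Lipschitz property gives $E_\theta(\tau-T\mid\mathcal F_T)\ge c\,d(T,X(T))^2$. The likelihood ratio $e^{\theta x-\theta^2t/2}$ is bounded below on the bounded set of points $(t,x)$ that enter $\ell$. Hence
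$$E_\theta|T-\tau|\ge c_\theta E\ell(T), \tag{2.8}$$
and Theorem 2.2 completes the proof. ∎

Without adaptation the rate is only polynomial.

**Theorem 2.6.** *Every nonadaptive $K$-stage sampler has $E\ell(T)\ge c/K$. Some nonadaptive $K$-stage sampler has $E_\theta|T-\tau|+P_\theta(T<\tau)\le Ce^{B|\theta|}/K$ for all $\theta$.*

### 2.4 Several dimensions

The origin of the constant $1/8$ is clearest in higher dimensions. Let $\Omega\subset\mathbb R^p$ be a bounded $C^2$ domain containing $0$, and let $d(x)$ be the distance to its complement. The *Hardy constant* of $\Omega$ is
$$\mathcal H=\inf_{f\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\int|\nabla f|^2}{\int f^2/d^2}.$$
It lies in $(0,1/4]$, equals $1/4$ for convex domains, and can be smaller for others (Marcus, Mizel and Pinchover 1998).

**Theorem 2.7.** *Let $X$ be standard Brownian motion in $\mathbb R^p$, let $N=\infty$, and let $\tau$ be the exit time from $\Omega$. Then the infimum over $K$-stage samplers satisfies*
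$$\log\inf E|T-\tau|\sim-\sqrt{\mathcal HK/2}.$$

## 3. APPLICATIONS TO HYPOTHESIS TESTING

A *test* $(T,D)$ consists of a stopping time $T\le N$, finite under every $P_\theta$, and an $\mathcal F_T$-measurable decision $D\in\{0,1\}$. It is a $K$-stage test if $T$ comes from a $K$-stage sampler. Its *integrated risk* is
$$r(T,D)=\int E_\theta T\,\nu(d\theta)+\int P_\theta(D=1)\,\mu_0(d\theta)+\int P_\theta(D=0)\,\mu_1(d\theta).$$
We consider two classes of problems.

**(I)** The horizon $N$ is finite, and $\int e^{s\theta}\nu(d\theta)<\infty$ for all real $s$. The measures $\mu_0=w^-\nu$ and $\mu_1=w^+\nu$ are nonzero, where $w$ is nondecreasing and $|w|$ grows at most exponentially. Here $\nu$ is the prior multiplied by the cost per unit time. This class includes zero-one loss and linear loss, and no indifference zone is needed.

**(II)** The horizon is finite or infinite. Each $\mu_i$ is a mass $w_i>0$ at $\theta_i$, where $\theta_0<\theta_1$, and $\nu$ is a probability measure on $[\theta_0,\theta_1]$. Putting $\nu$ on the endpoints gives Wald's problem. Putting it at an interior point gives the modified Kiefer–Weiss problem.

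Let $r^*$ be the infimum of $r$ over all tests, and $r_K^*$ its infimum over $K$-stage tests.

**Theorem 3.1.** *In case (I) or (II), suppose that sampling is worthwhile, that is, $r^*<\min_i\mu_i(\mathbb R)$. Then*
$$r_K^*-r^*\doteq\varepsilon_K.$$
*For nonadaptive $K$-stage tests the corresponding difference is of exact order $1/K$.*

Now fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $\nu$ be as in (II). Call a test *feasible* if $P_{\theta_0}(D=1)\le\alpha$ and $P_{\theta_1}(D=0)\le\beta$. Assume that $N$ exceeds the length of the shortest feasible fixed-sample test. Let $m^*$ be the infimum of $\int E_\theta T\,d\nu$ over feasible tests, and $m_K^*$ its infimum over feasible $K$-stage tests.

**Theorem 3.2.** *We have $m_K^*-m^*\doteq\varepsilon_K$. For nonadaptive $K$-stage tests the corresponding difference is of exact order $1/K$.*

This also tells us how many stages are needed to replace one-at-a-time sampling. Consider the same problem for independent $N(\theta/\sqrt n,1)$ observations, with maximum sample size $nN$, assumed to be an integer or infinite.

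**Corollary 3.3.** *The least $K$ for which the optimal $\nu$-averaged expected sample size with $K$ stages is within two observations of the fully sequential optimum is*
$$8(\log n)^2-16\kappa(\log n)^{4/3}+O(\log n\,\log\log n).$$
*For nonadaptive tests the least such $K$ is of exact order $n$.*

To prove these results we need the structure of the fully sequential optimum. Subtracting a known drift, we may assume that $\mu_0$ is carried by $(-\infty,0]$ and $\mu_1$ by $[0,\infty)$, with $\theta_0=-\theta_1$ in case (II). Put
$$e_\theta(t,x)=e^{\theta x-\theta^2t/2},\qquad g_i=\int e_\theta\,d\mu_i,\qquad g_\nu=\int e_\theta\,d\nu,\qquad g=g_0\wedge g_1.$$
The function $g$ is bounded. A change of measure gives
$$r(T,D)=E\Big[\int_0^Tg_\nu(s,X(s))\,ds+g_{1-D}(T,X(T))\Big].$$
Let $V(t,x)$ be the value of the stopping problem under $P$ with running cost $g_\nu$ and terminal cost $g$, started at $(t,x)$. Thus $r^*=V(0,0)$. Put $G=g-V\ge0$.

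**Lemma 3.4.** *In cases (I) and (II), $G$ is continuous, and $\{G>0\}=\{t<N,\ a(t)<x<b(t)\}$ for admissible boundaries $a,b$. This region contains the curve $\{g_0=g_1,\ t<N\}$. Its exit time $\tau$, with the decision $D^*$ of smaller terminal cost, is optimal. For each $t^*<N$ we have $G\ge c\,d^2$ on $\{t\le t^*\}$. Every test satisfies*
$$r(T,D)-r^*\ge E\Big[(g_{1-D}-g+G)(T,X(T))+\int_0^Tg_\nu(s,X(s))1\{X(s)\notin[a(s),b(s)]\}\,ds\Big]. \tag{3.1}$$

For zero-one loss, Ekström and Vaicenavicius (2015) proved that the optimal boundaries are continuous and are monotone on the posterior probability scale. De Angelis and Stabile (2019) obtained Lipschitz boundaries for other stopping problems by probabilistic arguments. We give a direct proof of the statement needed here.

**Proof of Theorem 3.1.** The assumption says that $G(0,0)>0$, so $a(0)<0<b(0)$. For the upper bound, apply Theorem 2.2 to $(\tau,D^*)$ and integrate over $\theta$. For the lower bound, Lemma 3.4 gives $r(T,D)-r^*\ge cE\ell(T)$, and Theorem 2.3 applies. The nonadaptive statement follows in the same way from Theorem 2.6. ∎

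**Proof of Theorem 3.2.** By randomization, $m^*$ is a convex function of the two error bounds. It is nonincreasing, and it is finite near $(\alpha,\beta)$. It is positive at $(\alpha,\beta)$, since the error probabilities sum to $1$ in the limit if $T\to0$ in probability.

Let $(-w_0,-w_1)$ be a subgradient at $(\alpha,\beta)$. With these weights,
$$r^*=m^*+w_0\alpha+w_1\beta>0. \tag{3.2}$$
Since $r^*\le w_0\wedge w_1$, both weights are positive and Lemma 3.4 applies.

Take feasible tests $(T_j,D_j)$ whose sampling costs tend to $m^*$. By (3.2) their risks tend to $r^*$. Along a subsequence, therefore, each nonnegative term in (3.1) tends to zero almost surely. We draw three conclusions.

* Since $G>0$ before $\tau$, we have $\liminf T_j\ge\tau$.
* If $\tau<N$, then $X$ spends positive time outside $[a,b]$ in every interval $(\tau,\tau+\eta)$. Hence $\limsup T_j\le\tau$.
* Since $g_0\ne g_1$ at $(\tau,X(\tau))$ almost surely, $D_j=D^*$ eventually.

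These limits hold under each $P_\theta$, because $\tau$ is finite and $P_\theta$ is equivalent to $P$ on bounded time intervals. By Fatou's lemma, $(\tau,D^*)$ is feasible and has cost $m^*$. As $\alpha+\beta<1$, it does not stop at time zero, so Theorem 3.1 applies.

By (3.2), a feasible test has $\int E_\theta T\,d\nu-m^*\ge r(T,D)-r^*$. This gives both lower bounds.

Conversely, Theorem 2.2 gives a $K$-stage test whose cost and error probabilities exceed $m^*,\alpha,\beta$ by at most $\eta=K^C\varepsilon_K$. Choose a fixed-sample test with error probabilities strictly below $\alpha$ and $\beta$, and use it instead with probability $C\eta$. The resulting test is feasible and costs $m^*+O(\eta)$. The nonadaptive case uses Theorem 2.6 in the same way. ∎

**Proof of Corollary 3.3.** The observations are equivalent to $X(1/n),X(2/n),\dots$, and the intervening path can be simulated by Brownian bridges without knowing $\theta$. Any Brownian test can therefore be run by rounding its analysis times up to multiples of $1/n$. The two discrete optima thus lie in $[nm_K^*,nm_K^*+1]$ and $[nm^*,nm^*+1]$. So $m_K^*-m^*\le1/n$ is sufficient, and $m_K^*-m^*\le3/n$ is necessary. Now use Theorem 3.2 and invert (1.1). ∎

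These results are asymptotic in $K$, and we have not identified the power of $K$ that multiplies $\varepsilon_K$. They do not conflict with the small gains from adaptation found numerically for a few stages. They show that the relative gain grows without bound as stages are added.

## APPENDIX: PROOFS OF THEOREMS AND LEMMAS

We use the following standard facts about the Airy function. It satisfies $\operatorname{Ai}''(\xi)=\xi\operatorname{Ai}(\xi)$ and $\operatorname{Ai}<0.6$. Its zero at $-\gamma$ is simple, and $\operatorname{Ai}(\xi)\ge c(\xi+\gamma)$ on $[-\gamma,1]$. For $\xi\ge0$ and $j\le4$,
$$|\operatorname{Ai}^{(j)}(\xi)|\le C(1+\xi)^{j/2}\operatorname{Ai}(\xi),\qquad 0<\operatorname{Ai}(\xi)\le Ce^{-2\xi^{3/2}/3}. \tag{A.1}$$

We also use a Taylor expansion. Let $u=vx^2$ with $v\le1$, and let $\mathcal G=\{\max_{s\le u}|W(s)|\le x/4\}$. This event is symmetric, and its complement has probability at most $2e^{-1/(32v)}$. Consequently, if $x^j|F^{(j)}|\le H$ on $[x/2,3x/2]$ for $0\le j\le4$, then
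$$E[F(x+W(u));\mathcal G]=F(x)+\tfrac u2F''(x)+O(Hv^2). \tag{A.2}$$

**Proof of Lemma 2.1.** Let $\psi(y)=\operatorname{Ai}(\xi)+1/\lambda$ for $y\ge y_0$. If $\xi\le0$, then $\psi\ge c\omega y$. If $\xi\ge0$, separating the cases $\xi^{3/2}\le3\log\lambda$ and $\xi^{3/2}>3\log\lambda$ gives
$$(1+\xi)^s\operatorname{Ai}(\xi)\le C(\log\lambda)^{2s/3}\psi\qquad(0\le s\le2).$$
Also $\psi''=\omega^2\xi(\psi-1/\lambda)$ and $\partial_\lambda\psi=-(\xi+\gamma)\operatorname{Ai}'(\xi)/(3\lambda)-\lambda^{-2}$. So if $y_0$ is a large constant and $\lambda$ is large,
$$|\psi^{(j)}|\le\frac\psi{16}\ \ (1\le j\le4),\qquad \frac{\psi''}\psi\le\omega^2\xi+\frac C\lambda,\qquad|\partial_\lambda\log\psi|\le\frac{C\log\lambda}{\lambda}. \tag{A.3}$$

Put $A=16M$ and $\chi(x)=x/(1+Ax)$. For $0<x\le2B$ define
$$h(x)=h_\lambda(x)=\chi(x)^{1/2}\psi(y),\qquad y=y_0+\log\frac{2B}{\chi(x)}=-\log x+O(1).$$
Extend $h$ by zero to the left and as a constant to the right. Let
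$$p=\tfrac12-\psi'/\psi\in[\tfrac7{16},\tfrac9{16}],\qquad q=\psi''/\psi-\tfrac14\in[-\tfrac5{16},-\tfrac3{16}].$$
Differentiation gives $xh'/h=p/(1+Ax)$ and
$$\frac{x^2h''}h=\frac{q-2pAx}{(1+Ax)^2}\le(q-2pAx)(1-2Ax)\le q-\frac{Ax}4+3A^2x^2. \tag{A.4}$$
Thus $h$ is nondecreasing and concave on $[0,\infty)$. It has the stated bounds, and $x^j|h^{(j)}|\le Ch$ on $(0,2B)$ for $j\le4$.

Let $z=z_\lambda(r)$ and $v=z^{-2}\le1/\lambda$, and take $x=r$ in (A.2). On $\mathcal G$, concavity shows that the shift $Mu$ increases $h$ by at most $2Mu\,h(r)/r$. Off $\mathcal G$, use $h(r+Mu+W(u))\le h(r)(2+|W(u)|/r)$. The term $-Ar/4$ in (A.4) cancels the contribution of the shift, leaving
$$Eh(r+Mu+W(u))\le h(r)\exp\{vq/2+\Gamma u+C\lambda^{-2}\}.$$

We claim that $-vq/2\ge\Delta(\lambda)-C\lambda^{-2}\log\lambda$. If $2\lambda+3\log r\ge\lambda$, then $z^2=2\lambda-3y+O(\log\lambda)$, and the claim follows from (2.3) and (A.3). Otherwise $z^2=\lambda+4\log\lambda$, and it follows from $-q/2\ge3/32$ and $\Delta(\lambda)\sim1/(16\lambda)$.

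By (A.3), $h_{\lambda'}\le h_\lambda\exp(C\lambda^{-2}\log\lambda)$. The first term of (2.5) is therefore at most
$$e^{-\lambda}h(r)\exp\{-(C_1-C)\lambda^{-2}\log\lambda\}.$$
The second is at most $2\lambda^{-3}e^{-\lambda}\sqrt r\le C\lambda^{-2}e^{-\lambda}h(r)$. Taking $C_1$ large proves (2.5). ∎

**Proof of Lemma 2.4.** Say the upper boundary is the nearer one, and put $u=x^2/z^2$. For $(1-z^{-2})u\le s\le u$, the process is in $S^*$ at time $t+s$ whenever its increment lies in $(x+M_1s,\ x+M_1s+\sqrt s/z)$. Since $(x+M_1s)/\sqrt s\le z+C/z$, this has probability at least $cz^{-1}e^{-z^2/2}$. The range of $s$ has length $x^2z^{-4}$. ∎

**Proof of Lemma 2.5.** Now let
$$\psi(y)=\psi_\lambda(y)=\operatorname{Ai}(\xi)+\omega^2e^{-y}-1/\lambda,\qquad f_\lambda(y)=e^{-y/2}\psi(y)^+1\{y\ge-1\}.$$
For large $\lambda$ we have $\psi<0$ on $[-2,-1]$, so $f_\lambda\ge e^{-y/2}\psi$ on $[-2,\infty)$. If $\psi(y)>0$, then (A.1) gives $\xi\le C(\log\lambda)^{2/3}$, and in particular $y\le\sqrt\lambda$. Also $\psi\ge c\omega$ on $[1,2]$. This gives the stated bounds on $f_\lambda$.

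Fix $y$ with $f_\lambda(y)>0$, and put $H=\psi(y)+1/\lambda+\omega1\{y\le1\}$. Within distance $1$ of $y$ and of $\lambda$,
$$|\psi^{(j)}|\le CH\quad(0\le j\le4),\qquad|\partial_\lambda\psi|\le CH\lambda^{-1}\log\lambda.$$
For $\xi\le1$ this follows from $H\ge c\omega(1+|y|)$. For $\xi>1$ it follows from (A.1), since $\omega\sqrt\xi\to0$ and $\xi^{3/2}\le C\log\lambda$.

Apply (A.2) at $x=1$ to $F(x)=x^{1/2}\psi(y-\log x)$. If $0\le\lambda-\lambda'\le v$, the expectation in the lemma is at least
$$e^{-y/2}\Big[\psi+\frac v2\Big(\psi''-\frac\psi4\Big)-CvH\frac{\log\lambda}\lambda\Big]. \tag{A.5}$$
The last term covers the Taylor remainder, the shift $\zeta$, and the change from $\lambda$ to $\lambda'$. Next,
$$\psi''=\omega^2\xi\psi+R,\qquad R=\omega^2\xi/\lambda+(1-\omega^2\xi)\omega^2e^{-y}.$$
We have $R/2-CH\lambda^{-1}\log\lambda\ge-C_3\psi\lambda^{-1}\log\lambda$ for some constant $C_3$, as three cases show.

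* If $y\le1$, then $H\le C\omega$ and $R\ge c\omega^2$.
* If $y>1$ and $\xi\le1$, then $\psi\ge c\omega$, $H\le2\psi$ and $R\ge-\gamma\omega^2/\lambda$.
* If $\xi>1$, then $H=\psi+1/\lambda$ and $R\ge\omega^2/\lambda$, which dominates $\lambda^{-2}\log\lambda$.

Set
$$\lambda'=\lambda-v\varrho,\qquad \varrho=\frac18-\frac{\omega^2\xi}2+(C_3+1)\frac{\log\lambda}\lambda\in(0,1).$$
Since $v\le1/\lambda$, (A.5) is at least $f_\lambda(y)(1-v\varrho+v\lambda^{-1}\log\lambda)\ge f_\lambda(y)e^{-v\varrho}$, as required. Finally, (2.3), (2.7) and $y\le\sqrt\lambda$ give $v\varrho\le\Delta(\lambda)+C_2\lambda^{-2}\log\lambda$. ∎

**Proof of Theorem 2.6.** Let $t^*/8\le s\le3t^*/4$. On $\{\tau>s\}$ the path has stayed below the line $t\mapsto b(s)+M_1(s-t)$. By the crossing formula for a Brownian bridge, the subdensity of $b(s)-X(s)$ at $y$ is at most $Cy$. The same holds at the lower boundary. Integrating the Gaussian bound for a crossing in a further short time $u$ gives
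$$P(s<\tau\le s+u)\le Cu.$$
The same crossing formula shows that, from distance $x$, the chance of surviving a further time $u$ is at most $Cx/\sqrt u$.

Take $u=\eta/K$ with $\eta$ small. Let $H$ be the event that $t^*/4\le\tau\le t^*/2$ and that $\tau$ is more than $u$ from every possible value of $T$. Then $P(H)\ge c$.

On the $\mathcal F_\tau$-measurable event $H\cap\{T>\tau\}$, sampling continues through $[\tau,\tau+u]$. The conditional expected time spent in $S^*$ during that interval is at least $cu$. On $H\cap\{T<\tau\}$ we have $\tau>T+u$. By the survival bound and the Cauchy–Schwarz inequality,
$$c\le P(H)\le C\,E\ell(T)/u+C\big(E\ell(T)/u\big)^{1/2}.$$
Hence $E\ell(T)\ge c/K$.

For the upper bound, choose $R$ with $Ee^{\tau/R}<\infty$. Then $E_\theta e^{\tau/R}\le Ce^{B|\theta|}$. Use the analysis times $N\wedge[-R\log(1-j/K)]$ for $0\le j<K$. Stop at the first that is at least $\tau$, or at the last if there is none. Then $|T-\tau|+1\{T<\tau\}\le Ce^{\tau/R}/K$. ∎

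**Proof of Theorem 2.7.** Fix a small $\eta>0$. Take a smooth regularized distance $\tilde d$ with $|\tilde d-d|\le\eta d$ and $|\nabla^j\tilde d|\le C_jd^{1-j}$. Expansion (A.2) holds in $\mathbb R^p$, with balls in place of intervals and the Laplacian $\nabla^2$ in place of the second derivative.

*Upper bound.* Put $\Lambda=(1-\eta)^2\mathcal H/2$. The form $\int(\frac12|\nabla f|^2-\Lambda f^2/\tilde d^2)$ is nonnegative on $C_c^\infty(\Omega)$. By the Allegretto–Piepenbrink theorem (see Pinsky 1995, Chapter 4), this implies that $\frac12\nabla^2\varphi=-\Lambda\varphi/\tilde d^2$ has a positive solution in $\Omega$.

Harnack's inequality and interior estimates bound the derivatives of $\varphi$ of order $j\le4$ by $C\varphi(x)d(x)^{-j}$ on the ball of radius $d(x)/2$ about $x$. Hopf's lemma gives $\varphi\ge cd$. The mean exit time from $x$ is at most $Cd(x)$.

With $k$ stages left, take a stage of length $u=vd(x)^2$, where
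$$v=\frac1{2(1+\eta)\lambda_k},\qquad\lambda_k^2=\frac{\Lambda k}{(1+\eta)^4}.$$
Then
$$E_x[\varphi(X(u));u<\tau]\le\varphi(x)\big(1-v\Lambda(1+\eta)^{-2}+O(v^2)\big).$$
Here paths that move by $d(x)/4$ contribute at most $C\varphi(x)$ times their probability, because $\varphi$ is superharmonic. The expected overshoot is at most $C\varphi(x)e^{-(1+\eta/2)\lambda_k}$.

Since $\lambda_k-\lambda_{k-1}\sim v\Lambda(1+\eta)^{-3}$, the process $e^{-\lambda_k}\varphi(X(t))1\{t<\tau\}+(t-\tau)^+$ is a supermartingale while $k$ exceeds a large constant. Stop when $k$ reaches that constant or $t\ge\tau$. This gives $E|T-\tau|\le Ce^{-\lambda_K}$.

*Lower bound.* Choose a smooth domain $\Omega'\ni0$, with closure in $\Omega$, on which the principal Dirichlet eigenvalue $\Lambda$ of $-\frac12\tilde d^2\nabla^2$ is at most $(1+\eta)^3\mathcal H/2$. Its eigenfunction $0<\varphi\le1$ has nonzero gradient on $\partial\Omega'$. It therefore extends smoothly with $-1\le\varphi\le0$ outside $\Omega'$. The function $F=\varphi+\eta\varphi^2$ satisfies, in $\Omega'$,
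$$\tfrac12\nabla^2F\ge-(1+2\eta)\Lambda F/\tilde d^2+\eta|\nabla\varphi|^2\ge-(1+3\eta)\Lambda F/\tilde d^2+c.$$
For small $v$ the constant $c$ absorbs the remainder in (A.2). So for $u=vd(x)^2$,
$$E_x[F^+(X(u));u<\tau]\ge(1-v\Lambda_1)F(x),\qquad\Lambda_1=(1+3\eta)\Lambda/(1-\eta)^2.$$

Let $\lambda_k^2=\Lambda_1(k+k_1)/(1-\eta)^3$, with $k_1$ large. With $k$ stages left, call a stage long if $v>v_k=1/(2(1-\eta)^2\lambda_k)$. Then $e^{-\lambda_k}F^+(X(t))1\{t<\tau\}$ is a submartingale until it vanishes, the stages run out, or a long stage is chosen.

Ending in $\Omega'$ before $\tau$ costs at least $c$. In a long stage started from $\Omega'$, the process is outside $\Omega$ after time $(1-\eta)v_kd(x)^2$ with probability $\exp\{-(1-\eta+o(1))\lambda_k\}$. This is uniform in $x$ by the exterior ball condition, so such a stage costs at least $ce^{-\lambda_k}$. Optional stopping gives $E|T-\tau|\ge ce^{-\lambda_K}$. Let $\eta\to0$ in both bounds. ∎

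**Proof of Lemma 3.4.** We treat the upper boundary; the lower one is symmetric. Put $U=g_0-V\ge0$. Since $g_0(t,X(t))$ is a martingale,
$$U(t,x)=\sup_TE_{t,x}\Big[(g_0-g_1)^+(T,X(T))-\int_t^Tg_\nu(s,X(s))\,ds\Big], \tag{A.6}$$
where bounded stopping times suffice.

*Step 1: $V$ is locally Lipschitz for $t<N$.* If $N=\infty$, then $V(t,x)$ is the least risk after the three compactly supported measures are multiplied by $e_\theta(t,x)$. Hence $\log V$ is Lipschitz.

If $N<\infty$, write the path as $(t+(N-t)s,\ x+\sqrt{N-t}\,W(s))$ for $0\le s\le1$, as in Jaillet, Lamberton and Lapeyre (1990). For a fixed stopping rule, differentiation in $t$ or $x$ multiplies each $e_\theta$ by $O((1+\theta^2)(1+|W|)/\sqrt{N-t})$. After a change of measure, the derivative of the expected cost is at most
$$C(N-t)^{-1/2}\int(1+|\theta|)^3e_\theta(t,x)\,d(\nu+\mu_0+\mu_1)$$
in absolute value, uniformly in the rule. This proves the claim, and also continuity up to $t=N$.

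We may now use standard optimal stopping theory (Peskir and Shiryaev 2006, Sections 2 and 7). The process $V(t,X(t))+\int_0^tg_\nu\,ds$ is a submartingale, and it is a martingale until the exit time $\tau$ from $\{G>0\}$. That time is optimal when it is finite. In $\{G>0\}$ the function $U$ is smooth and satisfies $U_t+\frac12U_{xx}=g_\nu$.

The ratio $g_1/g_0$ increases in $x$ from $0$ to $\infty$ with positive derivative. So $\{g_0=g_1\}$ is a smooth bounded curve, which is constant in case (II). From a point of this curve with $t<N$, continuing for a short time $s$ gains order $\sqrt s$ in (A.6) and costs $O(s)$. Thus $G>0$ on the curve.

*Step 2: the region is bounded in $x$.* Take $x_1>0$ above the curve. Let $\vartheta=0$ in case (I) and $\vartheta=\theta_0$ in case (II). On $\{x\ge x_1\}$ we have $g_0\le Ce_\vartheta$ and $g_\nu\ge ce_\vartheta$. If $\sigma$ is the hitting time of $x_1$, then (A.6) gives, for $x>x_1$,
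$$U/e_\vartheta\le\sup_T\big[CP_\vartheta(\sigma\le T)-cE_\vartheta(T\wedge\sigma-t)\big].$$
Itô's formula for $\sqrt{1+(X-x)^2}$ gives
$$(x-x_1-1)P_\vartheta(\sigma\le T)\le(1+|\vartheta|)E_\vartheta(T\wedge\sigma-t).$$
So $U=0$ for all large $x$, uniformly in $t$. Hence $\{G>0\}\subset\{|x|<B\}$ for some $B$, and $\tau$ is finite.

*Step 3: the boundaries exist and satisfy (2.1).* In case (II), $U/e_{\theta_0}$ is the supremum, over tests of duration at most $N-t$, of
$$w_0P_{\theta_0}(D=0)-w_1\frac{e_{\theta_1}}{e_{\theta_0}}P_{\theta_1}(D=0)-\int\frac{e_\theta}{e_{\theta_0}}E_\theta T\,d\nu.$$
Each ratio $e_\theta/e_{\theta_0}$ is nondecreasing in both $t$ and $x$. Thus $\{U=0\}=\{x\ge b(t)\}$ with $b$ nonincreasing.

In case (I), let $\bar\theta(t,x)$ and $\bar w(t,x)$ be the posterior means of $\theta$ and $w(\theta)$. Under the mixture law, $dX=\bar\theta(t,X)\,dt+dW$, and
$$U/g_\nu=\sup_TE\big[\bar w(T,X(T))^--(T-t)\big].$$
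The $x$-derivatives of $\bar\theta$ and $\bar w$ are positive posterior covariances. Choose $M$ so that $\partial_t+M\partial_x$ of both functions is nonnegative on $[0,N]\times[-B-1,B+1]$.

Let $h\ge0$ be small, $|x'|\le B$ and $x\le x'-Mh$. Start $X'$ from $(t+h,x')$ and $X$ from $(t,x)$, driven by the same Brownian motion. Until the optimal time $\tau'$ for $X'$, the comparison theorem for stochastic differential equations gives $X'(s+h)-Mh\ge X(s)$. Stopping $X$ at $\tau'-h$ therefore shows that
$$(U/g_\nu)(t+h,x')\le(U/g_\nu)(t,x).$$
With $h=0$ this gives $\{U=0\}=\{x\ge b(t)\}$. With $h>0$ it gives $b(t+h)\le b(t)+Mh$.

Since $G=\min(g_0-V,\,g_1-V)$, the region has the stated form. It is open and contains the curve $\{g_0=g_1,\ t<N\}$, so $b-a$ is bounded below on compact subsets of $[0,N)$.

*Step 4: local Lipschitz continuity and quadratic growth.* Choose $\eta>0$ with $t^*+2\eta<N$. We claim that
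$$U(t,x)-U(s,x)\le C|s-t|\,(b(t)-x)^+\qquad(s,t\le t^*+\eta,\ |x|\le B). \tag{A.7}$$
This is clear for $x\ge b(t)$. For $x\le a(t)$ it follows from Step 1 and the lower bound on $b-a$.

Otherwise start at $(t,x)$ and put $\sigma=\tau\wedge(t+\eta)$. The process $U-\int g_\nu$ is a martingale up to $\sigma$. It is a supermartingale along the same path shifted in time by $s-t$. Since $U\ge0$, and $U=0$ on and above $b$, subtraction gives
$$U(t,x)-U(s,x)\le C|s-t|\big[E(\sigma-t)+P(X(\sigma)<b(\sigma))\big].$$
On the last event, either $\sigma=t+\eta$ or $Y(\sigma)\ge b(\sigma)-a(\sigma)\ge c$. So (A.7) follows from (2.2), whose proof used only boundedness and (2.1).

By (A.7) and (2.1), $|U_t|\le C(b(t)-x)$ in the region. The equation for $U$ then gives $U_{xx}\ge2c$ within a fixed distance $\eta_1$ of $b(t)$. Since $U\ge0$ and $U(t,b(t))=0$,
$$U(t,x)\ge c\,(b(t)-x)^2\qquad(0\le b(t)-x\le\eta_1,\ t\le t^*). \tag{A.8}$$
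If $b(t+h)<b(t)$, apply (A.7) and (A.8) at $x=\max\{b(t+h),\,b(t)-\eta_1\}$, where $U(t+h,x)=0$. This gives $b(t)-b(t+h)\le Ch$ for small $h$. Thus $b$ is locally Lipschitz. The bound $G\ge cd^2$ follows from (A.8) near the boundaries and from compactness elsewhere.

*Step 5: inequality (3.1).* Outside $[a,b]$, the function $V$ equals $g_0$ or $g_1$, and each of these is a martingale along $X$. So the increasing part of the submartingale $V+\int g_\nu$ grows at rate $g_\nu$ there. Write the terminal cost as $(g_{1-D}-g)+G+V$ and apply optional stopping. Unbounded $T$ is handled by monotone convergence and the boundedness of $V$. ∎
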